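# Pattern selection at the onset of instability in a driven nonlinear lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which patterns grow out of the modulational instability of the damped, ac-driven cubic Klein-Gordon square lattice, without assuming weak coupling or using the rotating wave approximation. For weak damping and a drive below the phonon band, the interaction of the unstable modes is given by one explicit rational function. For the hard potential near threshold we prove that almost every small perturbation evolves into stripes at low frequencies and, in suitable boxes, into squares beyond a third-harmonic resonance. We give a sharp criterion for the exponential stability of commensurate stripes on the infinite lattice. For a drive inside the band we prove that a stable rhombic pattern with an angle of $118^\circ$ forms for both signs of the nonlinearity.

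&nbsp;

When a uniformly driven medium becomes unstable, linear theory supplies a wavelength but leaves the geometry of the pattern open [1]. That choice is made by the interaction of the unstable modes. Amplitude equations describing it have been derived for Faraday waves [2] and driven condensates [3]. This work showed that the temporal parity of the modes restricts their interactions, and that a resonance with a damped spatial harmonic can favor squares and more complex patterns [2,4].

For lattices, Vanossi, Rasmussen, Bishop, Malomed and Bortolani [5] located the primary instability band of the driven Klein-Gordon model in the rotating wave approximation. Their simulations with a hard potential gave stripes and, at higher frequency, nearly square arrays, both oscillating at twice the drive frequency. A soft potential gave rhombi with an angle near $120^\circ$, and they attributed the difference to the cubic coefficient. Related patterns in chains have been studied numerically and by formal expansions [6,7]. The rigorous results we know for such driven lattices assume weak coupling [8], while commensurate stripes have been constructed in an autonomous lattice Turing model [9]. To our knowledge, the selection problem of Ref. [5] has remained open.

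Here we solve it near onset for weak damping and obtain all three geometries. We use two standard theorems. First, a periodic orbit whose multipliers lie in the closed unit disk has an attracting center manifold, which respects the symmetries and on which the dynamics can be put in normal form to any finite order [10]. Second, a compact normally hyperbolic invariant manifold persists under $C^1$-small perturbations, together with its stable and unstable manifolds, and every orbit that stays near it is asymptotic to an orbit on it [11].

*Model and threshold of the homogeneous solution.* We consider

$$\ddot x_n+\gamma\dot x_n+\omega_0^2x_n=\Delta x_n+\lambda x_n^3+\epsilon\cos\omega t, \tag{1}$$

where $\Delta$ is the nearest-neighbor Laplacian on $\mathbb Z^2$ or on a periodic $N\times N$ box, and $\lambda=\pm1$. We use the time $\tau=\omega t$, measure $x$ in units of $\omega$, and put $\Gamma=\gamma/\omega$, $w=\omega_0^2/\omega^2$ and $\nu=-\lambda$. The hard potential has $\nu=1$. A plane wave has the squared frequency

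$$s(k)=w+\sigma(k)/\omega^2,\qquad \sigma=\sigma_x+\sigma_y,\qquad \sigma_{x,y}=4\sin^2(k_{x,y}/2).$$

Until the section on rhombi we assume $1<w<4$ and $4\omega^2-\omega_0^2<2$.

For small $\epsilon$ the implicit function theorem gives a unique small homogeneous solution with $y(\tau+\pi)=-y(\tau)$. Choose the origin of time so that its first harmonic is $A\cos\tau$, and define

$$\rho=\tfrac34\nu A^2,\qquad B=\frac{8}{9-w},\qquad \rho_1=\rho+\frac{B\rho^2}{12}.$$

Then $\epsilon=\omega^3(w-1)A\,[1+O(|\rho|+\Gamma)]$. The function $Y=y/A$ is analytic in $(w,\rho,\Gamma)$, its harmonic $2j+1$ is $O(\rho^j)$, and

$$Y=\cos\tau+\frac{B\rho}{24}\cos3\tau+\dots,\qquad 3\nu y^2=2\rho+2\rho_1\cos2\tau+\frac{B\rho^2}{6}\cos4\tau+\dots \tag{2}$$

The omitted terms are smaller than the last ones shown by a factor $O(|\rho|+\Gamma)$.

A perturbation with $s(k)=s$ obeys

$$L_s\xi\equiv\xi''+\Gamma\xi'+(s+3\nu y^2)\xi=0 .$$

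Its growth rate is $\mu(s)=\kappa-\Gamma/2$, where $\kappa\ge0$ is the growth rate of the Hill equation for $e^{\Gamma\tau/2}\xi$. The first resonance, near $s=1$, is out of reach because $s\ge w$. Near $s=j^2$ with $j\geq3$, the harmonics $e^{\pm ij\tau}$ couple only at order $\rho^j$, so $\kappa=O(\rho^3)$.

Near the second resonance write $s-\Gamma^2/4=4-2\rho+\rho^2(\frac16+d)$ and insert $e^{\kappa\tau}\sum\hat p_je^{ij\tau}$ with $j$ even. The nonresonant harmonics can be eliminated. To leading order they are $\hat p_0=-\rho(\hat p_2+\hat p_{-2})/4$ and $\hat p_{\pm4}=\rho\hat p_{\pm2}/12$. This leaves

$$(d\pm4i\kappa/\rho^2)\,\hat p_{\pm2}=H\hat p_{\mp2},\qquad H=(3-B)/12>0, \tag{3}$$

up to analytic corrections $O(|\rho|+\Gamma)$. Hence

$$\mu=\tfrac14\rho^2\sqrt{H^2-d^2+O(|\rho|+\Gamma)}-\tfrac12\Gamma . \tag{4}$$

As a function of $s$, this has one nondegenerate maximum, whose height increases with $\epsilon$ at a nonzero rate. The maximum reaches zero at $s_c=4+O(\gamma^{1/2})$ when

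$$\epsilon=\epsilon_c=\omega(\omega_0^2-\omega^2)\Big(\frac{32\gamma}{9H\omega}\Big)^{1/4}\,[1+O(\gamma^{1/2})]. \tag{5}$$

We call this the critical point, and $s(k)=s_c$ the critical curve. The Mathieu equation of Ref. [5] corresponds to $B=0$. At this resonance it misses $\epsilon_c$ by the factor $(1-B/3)^{1/4}$, however weak the damping.

For $|d|<H/2$, the condition $\mu=0$ determines $\Gamma=O(\rho^2)$ analytically in $(w,\rho,d)$. On this *neutral family* the periodic solution of $L_sp=0$ is

$$p=p_0+\rho_1p_1+\frac{(1+B)\rho^2}{384}\cos(6\tau-\vartheta)+O(\rho^3), \tag{6}$$

$$p_0=\cos(2\tau-\vartheta),\qquad p_1=-\tfrac14\cos\vartheta+\tfrac1{12}\cos(4\tau-\vartheta),$$

where $0<\vartheta<\pi/2$ and $\cos2\vartheta=d/H+O(\rho)$. The periodic solution $p^*$ of the adjoint equation has the same form, with $\vartheta$ replaced by $-\vartheta^*$ and $\vartheta^*=\vartheta+O(\rho)$. With $\langle\cdot\rangle$ denoting the time average,

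$$W\equiv\langle p^*(2p'+\Gamma p)\rangle=2\sin2\vartheta+O(\rho),\qquad \partial_s\mu=-\langle pp^*\rangle/W. \tag{7}$$

*Interaction of the unstable modes.* Let $P$ project on the neutral eigenspace of $\Delta$, and expand $x=y+u\,p+z_2+z_3+\dots$ in powers of $u=Pu$. Since $p$ and $p^*$ have period $\pi$ while $y$ changes sign, the quadratic coefficient $\langle p^*yp^2\rangle$ vanishes. Thus $z_2=-3\nu L_{\hat s}^{-1}(yp^2)\,u^2$, where $\hat s=w-\Delta/\omega^2$. The inverse acts on $\pi$-antiperiodic functions, and it exists because no mode has the multiplier $-1$ over time $\pi$. Solvability at third order gives the normal form

$$u'=\mu u-P\big[u\,K(\hat s)\,u^2\big]+\dots,\qquad K(s)=\frac{\nu\langle p^*p^3\rangle-18\langle ypp^*\,L_s^{-1}(yp^2)\rangle}{W}. \tag{8}$$

**Result 1.** *At the critical point, uniformly for $s$ in compact subsets of $(1,25)\setminus\{9\}$,*

$$K(s)=\frac{\nu\rho^2}{32}F(s)+O(\rho^3),\qquad F(s)=\frac{13+B}{96}+\frac{9-B}{s-1}+\frac{7-B}{s-9}. \tag{9}$$

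To derive this, note that $\langle pp^*\rangle=0$ at the critical point, by Eq. (7). Equation (6) then gives $\cos(\vartheta+\vartheta^*)=-\rho^2/16+O(\rho^3)$, and both angles equal $\pi/4+O(\rho)$.

In $\langle p^*p^3\rangle$, the terms linear in $\rho_1$ vanish, because $\tau\to\tau+\pi/2$ reverses $p_0$ and preserves $p_1$. Up to $O(\rho^3)$, the leading term is $\frac38\cos(\vartheta+\vartheta^*)=-3\rho^2/128$. The terms quadratic in $\rho_1$ give

$$3\rho^2\big(\langle p_0^*p_0p_1^2\rangle+\langle p_1^*p_1p_0^2\rangle\big)=3\rho^2\big(-\tfrac1{192}+\tfrac1{64}\big),$$

and the sixth harmonics give $(\frac38-\frac18)(1+B)\rho^2/384$. The sum is

$$\langle p^*p^3\rangle=(13+B)\rho^2/1536+O(\rho^3). \tag{10}$$

The second term of $K$ has the prefactor $18A^2=24\nu\rho$, so we need $\langle Ypp^*L_s^{-1}(Yp^2)\rangle$ to first order. Its zeroth-order part vanishes whenever $\vartheta+\vartheta^*=\pi/2$, because the common harmonics 3 and 5 of the two factors are then in quadrature. At first order we may therefore set $\Gamma=0$ and $\vartheta=\vartheta^*=\pi/4$. Then $Ypp^*$ is even in $\tau$, and only the even part of $p^2$ contributes. To this order,

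$$pp^*=\tfrac12\cos4\tau-\tfrac\rho4\cos2\tau+\tfrac\rho{12}\cos6\tau,\qquad (p^2)_{\rm even}=\tfrac12-\tfrac\rho6\cos2\tau .$$

With Eq. (2) we obtain

$$Ypp^*=\tfrac14(\cos3\tau+\cos5\tau)+\frac{(B-12)\rho}{96}\cos\tau+\rho\,(\text{harmonics}\ge3),$$

$$L_s^{-1}(Yp^2)_{\rm even}=\frac{1+O(\rho)}{2(s-1)}\cos\tau+\frac{\rho}{s-9}\Big[\frac{B-4}{48}-\frac1{2(s-1)}\Big]\cos3\tau .$$

The average of the product is $-\frac{\rho}{384}\big[\frac{9-B}{s-1}+\frac{7-B}{s-9}\big]+O(\rho^2)$. Together with Eq. (10) and $W=2+O(\rho)$, this proves Eq. (9).

The spatial resonances are simple on a level curve with $\sigma<2$. Such a curve lies in $|k_x|,|k_y|<\pi/2$, so four of its vectors cannot sum to a nonzero reciprocal lattice vector. It is also strictly convex and centrally symmetric, so a nonzero vector is a sum of two of its points in at most one way. Hence *four vectors of the curve sum to zero only in opposite pairs*. For $u=\sum_j(a_je^{ik_j\cdot n}+\text{c.c.})$, Eq. (8) therefore becomes

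$$a_j'=a_j\Big(\mu-\sum_lC_{jl}|a_l|^2\Big), \tag{11}$$

where $C_{jj}=\alpha(k_j)$, $C_{jl}=\beta(k_j,k_l)$ for $l\ne j$, and

$$\alpha=2K(w)+K(s_2),\qquad \beta=2[K(w)+K(s_+)+K(s_-)],$$

$$s_2=s(2k),\qquad s_\pm=s(k\pm k').$$

Let $\alpha_0,\beta_0$ be the same expressions with $F$ in place of $K$, evaluated in the limit $s(k)=s(k')=4$. We find their signs in two regimes. We use that $F$ decreases on $(1,9)$, and that

$$\sigma(k+k')+\sigma(k-k')=2\sigma(k)+2\sigma(k')-\sigma_x\sigma_x'-\sigma_y\sigma_y'. \tag{12}$$

First let $3<w<4$, and put $\bar s=8-w<5$. Equation (12) gives $s_++s_-\le2\bar s$ and, since $\sigma<2$, also $s_2\ge\bar s$. For $|h|<\bar s-1$,

$$F(\bar s+h)+F(\bar s-h)-2F(\bar s)=\frac{2(9-B)h^2}{(\bar s-1)[(\bar s-1)^2-h^2]}-\frac{2(7-B)h^2}{(9-\bar s)[(9-\bar s)^2-h^2]}\ge0,$$

because $\bar s-1<9-\bar s$. Hence $F(s_+)+F(s_-)\ge2F(\bar s)$. The case $k'=k$ reads $F(w)+F(s_2)\ge2F(\bar s)$. Both $\alpha_0$ and $\beta_0-\alpha_0$ are therefore at least $3F(\bar s)$. Since $F(\bar s)>F(5)>\frac12$,

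$$\alpha_0>\tfrac32,\qquad \beta_0-\alpha_0>\tfrac32\qquad\text{for all }k,k'. \tag{13}$$

Next let $k$ lie along an axis or a diagonal, let $k'=k^\perp$ be its rotation by $90^\circ$, and suppose $s_2>9$. Since $s_2\le16-3w$, we have $w<7/3$ and $1<B<6/5$. Moreover $s_+=s_-$, and $(s_2+w)/2\le s_+\le8-w<7$. If $s_2\le11$, then $F(s_2)>2.9$ while $4F(s_+)<4F(5)<2.6$. If $s_2>11$, then $F(s_+)<F(6)<0<F(s_2)$. In both cases $\alpha_0-\beta_0=F(s_2)-4F(s_+)>0$. Finally,

$$\tfrac12\beta_0>F(3)+2F(7)=\frac{13+B}{32}+\frac{B-2}{3}>0 .$$

Thus

$$0<\beta_0(k,k^\perp)<\alpha_0(k). \tag{14}$$

*Pattern formation.* Let $\epsilon_N$ be the smallest drive at which a mode of the $N\times N$ box is neutral. In the following statement, the required smallness of $\gamma$ depends on the frequencies but not on $N$.

**Result 2.** *Let the potential be hard and $\gamma$ small. In each case below there is a neighborhood of the homogeneous state in which, for all sufficiently small $\epsilon-\epsilon_N>0$, Lebesgue-almost every initial condition behaves as stated.*

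*(a) Let $\omega_0/2<\omega<\omega_0/\sqrt3$, with $(\omega_0,\omega,\gamma)$ outside a set of measure zero, and let $N$ be any sufficiently large integer. The solution converges to stripes with the period of the drive,*

$$x_n=y+2\sqrt{\mu/\alpha}\,\cos(k\cdot n+\varphi)\,p(\tau)+O(\mu).$$

*(b) Let $N$ be prime, let $k$ be a wavevector of the box along an axis or a diagonal, and tune $\omega$ so that $s(k)$ is close enough to $s_c$. If $s_2>9$, the solution approaches an attracting invariant torus of square patterns,*

$$x_n=y+2\sqrt{\mu/(\alpha+\beta)}\,[\cos(k\cdot n+\varphi_1)+\cos(k^\perp\!\cdot n+\varphi_2)]\,p(\tau)+O(\mu).$$

We first prove a selection rule that holds at any damping. Suppose that a single level $0<\sigma<2$ crosses the threshold transversally, that $p$ has period $\pi$, and that all $C_{jl}>0$. Suppose also that $C$ is *nondegenerate*: for each index set $J$ the block $C_{JJ}$ is invertible, and with $I=C_{JJ}^{-1}\mathbf 1$ the numbers $g_j=1-\sum_{l\in J}C_{jl}I_l$, $j\notin J$, are nonzero.

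The half-period map $x(0)\mapsto-x(\pi)$ has critical multiplier $-1$, so its normal form is odd. With $u=\sqrt\mu\,v$, the full period map on the center manifold is therefore

$$v\mapsto v-2\pi\mu\nabla V(v)+O(\mu^2),\qquad V=\sum_n\big(-\tfrac12v^2+\tfrac14v^2K(\hat s)v^2\big)_n ,$$

with the error controlled in $C^1$ on bounded sets. Since $C_{jl}>0$, every orbit from a fixed neighborhood of the homogeneous state is asymptotic to a center-manifold orbit that enters a bounded set of $v$ and stays there.

The critical set of $V$ consists of the origin and of the tori $|a_j|^2=I_j$ ($j\in J$), $a_j=0$ ($j\notin J$), for those $J$ with all $I_j>0$. By nondegeneracy these tori are normally hyperbolic. A torus is attracting exactly when $C_{JJ}$ is positive definite and all $g_j<0$. The tori persist, because an iterate of order $1/\mu$ of the period map is $O(\mu)$-close to the time-one map of the gradient flow.

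The potential $V$ decreases at each step outside an $O(\mu)$-neighborhood of the critical set. Each passage from there to the boundary of a fixed isolating neighborhood lowers $V$ by a fixed amount. Every orbit thus ends in one isolating neighborhood, and so lies on the stable manifold of the origin or of a torus. For the nonattracting sets these manifolds have positive codimension in the full phase space. Almost every orbit therefore approaches an attracting torus, which is the selection rule.

For part (a), the values $s(k)$ become dense as $N\to\infty$. Hence $\epsilon_N\to\epsilon_c$ and the neutral level tends to $s_c$. For large $N$ the crossing is transversal, and Eq. (13) gives $C_{jl}>C_{jj}>0$ for all $l\ne j$. The attracting tori are then exactly the circles with $|J|=1$.

By symmetry, the solutions on such a circle depend on $n$ only through $k\cdot n$ modulo $2\pi$. The two points of the circle that are even in $n$ are fixed by the period map. Every orbit of an orientation-preserving circle diffeomorphism with a fixed point converges to a fixed point, so the final stripes are exactly periodic.

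Two exceptional events remain to be excluded, for each of the countably many boxes and levels. The first is that two levels are neutral together. They then lie on opposite sides of the maximum of Eq. (4), while $\partial_\Gamma\mu\approx-\frac12$ for both. The two equations $\mu=0$ thus have nonzero Jacobian in $(\Gamma,\omega)$ at fixed $(w,\rho)$. Their solutions form a surface, whose image in $(\omega_0,\omega,\gamma)$ has measure zero.

The second is that $C$ is degenerate. For a fixed level, $C$ is analytic on the connected neutral family with $3<w<4$ and small $\rho>0$, where $\omega^2=\sigma/(s-w)$. At critical points with $\rho\to0$ and then $w\to4$, all arguments of $F$ tend to 4. In this limit $C$ is proportional to the matrix with diagonal entries 1 and all other entries 2. Its $m\times m$ blocks have the eigenvalues $2m-1$ and $-1$, and $g_j=-1/(2m-1)$, so it is nondegenerate. By analyticity, degeneracy has measure zero. This proves (a).

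For part (b), the only rational relation among the $N$th roots of unity with $N$ prime is that their sum vanishes. The level of $k$ therefore consists of $\pm k$ and $\pm k^\perp$ alone. By Eq. (14), $C$ is positive and nondegenerate, and the two-mode torus is the only attracting one. This proves (b).

*Stripes on the infinite lattice.* On $\mathbb Z^2$ a pattern must withstand the whole critical curve as well as arbitrarily long modulations. Take $k=(2\pi l/M,0)$ with $M$ even, $\gcd(l,M)=1$ and $\sigma(k)<\min(2,3\omega_0^2)$, so that $M\ge6$. For given $\omega_0$ and small $\gamma$, consider the point of the $(\omega,\epsilon)$ plane at which $k$ is critical.

**Result 3.** *(a) Suppose that $s(k+k')<9$ and*

$$\nu\beta_0(k,k')>\nu\alpha_0(k)>0 \tag{15}$$

*for every $k'$ with $\sigma(k')=\sigma(k)$. Exclude a finite set of values of $\omega_0$, and let $\gamma$ be small enough, both depending on $k$. Then there is an open set of $(\omega,\epsilon)$, accumulating at the critical point, in which the homogeneous state is unstable and time-periodic stripes of wavevector $k$ are exponentially stable against all small perturbations in $\ell^\infty(\mathbb Z^2)$.*

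*(b) If either inequality in (15) is strictly reversed for some $k'$, with $s_2,s_\pm\neq9$, then for small $\gamma$ all sufficiently small such stripes near the critical point are unstable.*

By Eq. (13), case (a) holds for the hard potential and case (b) for the soft potential whenever $3<w<4$. If $s_2>9$, case (b) holds for both. Indeed, $s_+$ then sweeps through the pole of $F$ as $k'$ moves along the curve, while Eq. (12) keeps $s_-$ away from the pole there.

We begin with configurations that depend only on $n_x$ modulo $M$. The center manifold has one complex coordinate $a$, and the dihedral symmetry gives

$$a'=a\,[\mu-\alpha|a|^2+\dots]+\chi\,\bar a^{M-1}+O(|a|^{M+1}),$$

where the bracket is a real polynomial in $|a|^2$ and $\chi$ is real. On the mirror lines $a^M=\pm r^M$ there are periodic stripes with $\mu=\alpha r^2+O(r^4)$. Their amplitude exponent is $-2\alpha r^2+O(r^4)$, and their phase exponent is

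$$\Lambda=\mp M\chi r^{M-2}+O(r^M). \tag{16}$$

Here $\chi$ is evaluated at $\mu=0$. By uniqueness on each half-line, the stripes are invariant under $x_n(\tau)\to-x_{n+(M/2,0)}(\tau+\pi)$.

We must show that the lattice pins the phase. At $\mu=0$, let $z_j(\tau)e^{ijk\cdot n}$ be the coefficient of $a^j$ in the center manifold, with $z_1=p$. For $2\le j\le M-2$ it solves $L_{s(jk)}z_j=-R_j$, where

$$R_j=3\nu y\sum_{j_1+j_2=j}z_{j_1}z_{j_2}+\nu\sum_{j_1+j_2+j_3=j}z_{j_1}z_{j_2}z_{j_3}.$$

Solvability at the next order gives $\chi=-\langle p^*R_{M-1}\rangle/W$. For these $j$ we have $\sigma(jk)\ne\sigma(k)$. Apart from finitely many $\omega_0$, the limiting values $s(jk)$ are therefore not squares of integers, and $\chi$ is analytic on the neutral family up to $\rho=0$.

At $\rho=0$ only odd $j$ survive, and each $z_j$ is a sum of cosines of odd multiples of $2\tau-\vartheta$. Let $b$ be the coefficient of $\cos(2\tau-\vartheta)$ in $R_{M-1}$. Then

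$$\chi=-\tfrac14b\cot2\vartheta,\qquad \partial_d\chi\big|_{d=0}=-\frac{b}{4H}.$$

The number $b$ is a rational function of $\omega_0^2=4\omega^2-\sigma(k)$. As $\omega\to\infty$, we have $z_j=\omega^{j-1}[\zeta_j\cos(2\tau-\vartheta)+O(\omega^{-2})]$, where $\zeta_1=1$ and

$$[\sigma(jk)-\sigma(k)]\,\zeta_j=-\tfrac34\nu\sum_{j_1+j_2+j_3=j}\zeta_{j_1}\zeta_{j_2}\zeta_{j_3}.$$

The leading coefficient of $b$ is $\frac34\nu$ times this sum at $j=M-1$. For $l=1$ every bracket on the left is positive. Then $\zeta_j$ has the sign $(-\nu)^{(j-1)/2}$, so all terms of the sum have the same sign and the sum is nonzero. For other $l$ the sum is a Galois conjugate of this one, hence also nonzero. Thus $b\ne0$ for all but finitely many $\omega_0$.

Now fix $\omega_0$ and a small $\gamma$. Parametrize the curve $\mu(s(k))=0$ in the $(\omega,\epsilon)$ plane by $\eta$, the amount by which $s(k)$ exceeds the position of the maximum of $\mu$. At the critical point $d$ varies with $\eta$ at a rate of order $\rho^{-2}$, while $w$ and $\rho$ vary at bounded rates. Hence $d\chi/d\eta\ne0$. We choose

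$$\eta=r^{3/2}$$

and then shift $\epsilon$ by $O(r^2)$ to obtain stripes of amplitude $r$. Whether or not $\chi$ vanishes at $\eta=0$, we now have $|\chi|\gg r^2$. By Eq. (16), one of the two kinds of stripes has $\Lambda<0$, and we take that one.

The linearized period map on $\mathbb Z^2$ is spatially periodic and has a summable kernel. By Wiener's lemma, its spectrum on $\ell^\infty$ is the union of its spectra on the Bloch spaces spanned by $e^{i(q+jk)\cdot n}$, with $j$ modulo $M$. By compactness it suffices to treat $q$ near each fixed $q_0$, and below $o(\cdot)$ refers to $(q,r)\to(q_0,0)$. Only vectors $q_0+jk$ on the critical curve matter. There are at most two of them, since they have the same second component.

Suppose first that these vectors differ from $\pm k$. If there are two and their indices $j$ differ by an odd number, the half-period symmetry of the stripes decouples them. A difference $\pm2$ would force them to be $\pm k$. Any other even difference gives a coupling $O(r^4)$, because each power of $r$ shifts $j$ by at most one. The second-order calculation behind Eq. (11) then gives each such mode $k'$ the exponent

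$$\mu(s(k'))-\beta(k,k')r^2+o(r^2). \tag{17}$$

The maximum of $\mu$ is $\alpha r^2+O(r^3)$, so Eq. (15) makes this exponent negative.

There remain the sidebands $q\pm k$ with small $q$. Let $e^{2\pi G}$ be the period map on their two-dimensional spectral subspace. Let $f$ be the function $\mu$ before the shift of $\epsilon$, and put $f_\pm=f(s(k\pm q))$ and $t=4\sin^2(q_y/2)$. Then $f(s(k))=0$, the slope there is negative and of order $\eta$, and $f''<0$. Also, with $h_\pm=s(k\pm q)-s(k)$,

$$h_++h_-\ge2t/\omega^2,\qquad h_+-h_-=4\sin k_x\sin q_x/\omega^2 .$$

With $c>0$ denoting constants independent of $q$ and $r$, Taylor's formula gives

$$f_++f_-\le-c(\eta t+q_x^2),\qquad f_+-f_-=O\big(|q_x|(\eta+t+q_x^2)\big). \tag{18}$$

The matrix $G$ equals $\mathrm{diag}(f_+,f_-)$ plus $r^2$ times a smooth function of $(q_x,t,r,\eta)$. Place the origin on a mirror line of the stripes, and use the sum and difference of the two sidebands as a basis. Then $G$ is real, its diagonal entries are even in $q_x$, and its other entries are odd. At $q=0$ the diagonal entries are the amplitude exponent and $\Lambda$. Since $r^2\ll\eta$, Eq. (18) yields

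$$G_{11}\le-c(r^2+q_x^2),\qquad G_{22}\le\Lambda-cq_x^2,\qquad G_{12}G_{21}=O\big(q_x^2(\eta+t+q_x^2)^2\big).$$

For $t\le\delta r$, with $\delta$ small and fixed, the trace is therefore negative and the determinant positive.

For $t\ge\delta r$ we return to the sideband basis, in which

$$G=\begin{pmatrix}f_+&0\\0&f_-\end{pmatrix}-\alpha r^2\begin{pmatrix}1&1\\1&1\end{pmatrix}+o(r^2).$$

One of $f_\pm$ is at most $-c\delta^2r^2$, and the other is at most $O(\eta^2)=o(r^2)$. The symmetric part of $G$ is thus negative definite.

The spectral radius is therefore less than one. Since the period map is smooth on $\ell^\infty$, this implies nonlinear exponential stability, and the property is open in the parameters. This proves (a).

For (b), $\alpha<0$ makes the amplitude mode unstable. If instead $\beta(k,k')<\alpha$, move $k'$ slightly so that it is the only critical vector in its Bloch space. Equation (17), taken at a nearby maximum of $\mu$, is then at least $(\alpha-\beta)r^2+o(r^2)>0$.

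*Rhombic patterns.* We now place the drive inside the phonon band, $w<1$. The homogeneous solution exists as before, but the unstable modes oscillate at $\omega$, and parity no longer forbids quadratic interactions. The vectors

$$k_0=(2\pi/5,0),\qquad k_1=(\pi/5,\pi/3),\qquad k_2=(-\pi/5,\pi/3),\qquad k_{j+3}=-k_j$$

satisfy $k_j=k_{j-1}+k_{j+1}$. All six have $\sigma=\sigma_*=(5-\sqrt5)/2<2$. The maxima of $\Phi(n)=\sum_{j=0}^5e^{ik_j\cdot n}$ form the lattice spanned by $(5,3)$ and $(-5,3)$. Its cell is a rhombus with the angle $\arccos(-8/17)\approx118^\circ$.

**Result 4.** *Let $N$ be a multiple of 30, let $\nu=\pm1$, and let $\omega_0$ avoid a finite set depending on $N$. For sufficiently small $\theta>0$, choose the parameters at or near*

$$A=\sqrt{40}\,\theta,\qquad \Gamma=27\theta^2,\qquad s(k_0)=1-\tfrac{225}4\nu\theta^2 .$$

*Then Eq. (1) has an attracting invariant torus of rhombic patterns. With a suitable origin of time, they are*

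$$x_n=y+\theta\,\Phi(n-n_0)\cos\tau+O(\theta^3),\qquad n_0\in\mathbb R^2 .$$

*Every neighborhood of the homogeneous state contains an open set of initial conditions attracted to this torus.*

We prove this by averaging [12]. The limiting mode frequencies are $\Omega_q=[(\omega_0^2+\sigma(q))/(\omega_0^2+\sigma_*)]^{1/2}$. Expanding at large $\omega_0$ shows that $\Omega_q\pm\Omega_{q'}=2$ holds identically only for the plus sign with $\sigma(q)=\sigma(q')=\sigma_*$. We exclude the finitely many $\omega_0$ at which any other such relation holds. The modes with $\sigma=\sigma_*$ then form an invariant subspace of the averaged system. Linearized about this subspace, the remaining modes have only Hermitian couplings and damping, so they decay.

Write $x=\theta\,\mathrm{Re}(Ue^{-i\nu\tau})$ with $U=U_0+\psi$. Here $U_0=2+6i$ represents $y$, and $\psi=P\psi$, where $P$ projects on $\sigma=\sigma_*$. In the slow time $T=3\theta^2\tau/8$, the averaged equation is

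$$i\psi_T=-(75+36i)\psi+P\,|U|^2U. \tag{19}$$

This is a resonant projection of the Lugiato-Lefever equation, whose hexagons are known in optics [13]. The pairing property of wavevectors gives $P\Phi^2=2\Phi$ and $P\Phi^3=15\Phi$. The plane $\psi=a\Phi$ is therefore invariant, with

$$ia_T=(5-36i)a+U_0^2\bar a+2\bar U_0a^2+4U_0|a|^2+15|a|^2a, \tag{20}$$

and $a=1$ is an equilibrium.

We next show that $\psi=\Phi$ is stable. By the pairing property, a resonant mode $q$ other than the six $k_j$ couples only to $-q$, through the spatial mean of $U^2$. That mean is $U_0^2+6=-26+24i$. Its modulus is less than 36, so these modes decay.

On the span of the six modes put $X=2+\Phi$. The real and imaginary parts of a perturbation evolve with the matrix

$$\begin{pmatrix}12PXP-36&PX^2P+33\\39-3PX^2P&-12PXP-36\end{pmatrix}.$$

The operators $P\Phi P$ and $P\Phi^2P$ are circulant in $j$, with first rows $(0,1,0,0,0,1)$ and $(6,2,2,1,2,2)$. On the characters $e^{i\pi mj/3}$ with $m=0,\pm1,\pm2,3$, the eigenvalues of $PXP$ are thus $4,3,1,0$, and those of $PX^2P$ are $27,13,3,1$. Every block has trace $-72$, and the determinants are $1512,0,72,72$. The two zero eigenvalues belong to translations, so the translates of $\Phi$ form a normally attracting torus.

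Finally we connect this torus to the homogeneous state. The origin of Eq. (20) is a saddle, with eigenvalues $-36\pm\sqrt{40^2-5^2}$. The equation is a damped Hamiltonian system whose energy grows like $\frac{15}2|a|^4$ and decreases in time at large $|a|$, so all orbits are bounded. Its divergence is $-72$, which excludes cycles and homoclinic loops.

For a nonzero equilibrium $a=re^{i\varphi}$, write $U_0e^{-i\varphi}=b_1+ib_2$. Then

$$b_1^2+b_2^2=40,\qquad b_2(b_1+r)=18,\qquad 5+b_1^2-b_2^2+6b_1r+15r^2=0 .$$

The ratio $z=b_1/b_2$ determines $a$ and satisfies

$$243z^4-864z^3+1296z^2-864z+173=0 .$$

This quartic is strictly convex, so there is at most one equilibrium besides $0$ and $1$. The total index is $+1$, so this third equilibrium exists and has index $+1$. Its trace is negative, hence it is attracting. Orbits on the boundary of the basin of $a=1$ must then tend to the saddle. Both branches of the unstable manifold of the saddle end at attractors, so one of them ends at $a=1$.

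An iterate of order $\theta^{-2}$ of the exact period map is $O(\theta^2)$-close in $C^1$ to the averaged time-one map, followed by a rotation of the nonresonant modes. These rotations form a compact family, fix the resonant subspace, and commute with the linearization about it. The attracting torus and the unstable manifold of the homogeneous state therefore persist, and that manifold still meets the open basin of the torus. Iterating backward from an intersection point proves Result 4.

To summarize, the planform depends on the parity of the parametric resonance and on the dispersion relation, and the sign of $\lambda$ alone does not determine it. At the second resonance the patterns oscillate mainly at $2\omega$ and are governed by Eq. (9). This gives stripes at low frequency, and squares once the phonon frequency at $2k$ exceeds $3\omega$, in the order seen in Ref. [5]. At the first resonance a triad produces the same nearly hexagonal array for the hard and the soft potential. The explicit results require weak damping, and the squares and rhombi are proved stable only in finite boxes at tuned frequencies. Their stability on the infinite lattice remains open, as does the strongly localized regime simulated in Ref. [5].

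**References**

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] W. Zhang and J. Viñals, arXiv:patt-sol/9607006; P. Chen and J. Viñals, arXiv:patt-sol/9712003.

[3] K. Fujii *et al.*, arXiv:2309.03829; N. Liebster *et al.*, arXiv:2309.03792.

[4] M. Silber and A. C. Skeldon, arXiv:patt-sol/9810003; A. M. Rucklidge and M. Silber, arXiv:0805.0878.

[5] A. Vanossi, K. Ø. Rasmussen, A. R. Bishop, B. A. Malomed, and V. Bortolani, Phys. Rev. E **62**, 7353 (2000); arXiv:nlin/0004035.

[6] V. M. Burlakov, Phys. Rev. Lett. **80**, 3988 (1998), and arXiv:patt-sol/9811005; R. Khomeriki, S. Lepri, and S. Ruffo, arXiv:nlin/0107002.

[7] E. Kenig, R. Lifshitz, and M. C. Cross, arXiv:0808.3589; Y. Funami and K. Aoyama, arXiv:2605.26668.

[8] J.-A. Sepulchre and R. S. MacKay, Nonlinearity **10**, 679 (1997); Y. Muda, F. T. Akbar, R. Kusdiantara, B. E. Gunara, and H. Susanto, arXiv:1911.01631.

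[9] K. Ikeda, arXiv:2607.26331.

[10] G. Iooss and M. Adelmeyer, *Topics in Bifurcation Theory and Applications* (World Scientific, 1992).

[11] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977).

[12] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems* (Springer, 2007).

[13] W. J. Firth, A. J. Scroggie, G. S. McDonald, and L. A. Lugiato, Phys. Rev. A **46**, R3609 (1992).
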